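# The third term in the low density expansion of the liquid drop model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Lewin and Seiringer found the first two terms of the energy per unit volume $e(\rho)$ of the liquid drop model at low background density $\rho$. They asked for a quantitative remainder. We prove that the remainder has exact order $\rho^{5/3}$ and identify its coefficient in terms of Jellium ground states. We also reduce $e(\rho)$ to a point charge problem with error $O(\rho^3)$. Both results rest on a structure theorem that is uniform in the volume: at fixed small density, every minimizer on every sufficiently large torus consists of well separated, convex, nearly spherical droplets. No crystallization hypothesis is used.

## 1. Introduction and results

### 1.1 The model and known results

Let $T_L=\mathbb R^3/L\mathbb Z^3$, and write $|x|$ for the distance from $x$ to $0$ in $T_L$. Let $G_L$ be the mean zero solution of $-\Delta G_L=4\pi(\delta_0-L^{-3})$. Put
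$$D_L(\nu)=\tfrac12\iint\nu(x)G_L(x-y)\nu(y)\,dx\,dy,\qquad \mathcal E_L(\Omega)=\operatorname{Per}(\Omega)+D_L(1_\Omega),$$
$$e_L(\rho)=L^{-3}\min_{|\Omega|=\rho L^3}\mathcal E_L(\Omega),\qquad e(\rho)=\lim_{L\to\infty}e_L(\rho).$$
The limit exists [ACO]. It equals the thermodynamic energy of the liquid drop model with uniform background $\rho$ in general domains [FLS, §1.1].

Emmert, Frank and König [EFK] found the leading term of $e(\rho)$ as $\rho\to0$. Frank, Lewin and Seiringer [FLS, Theorem 2] proved
$$e(\rho)=\mu_*\rho+m_*^{2/3}e_J\,\rho^{4/3}+o(\rho^{4/3}),\tag{1}$$
where $e_J$ is the Jellium energy. Their upper bound has remainder $O(\rho^2)$. Their lower bound has no rate, and they pose finding one as an open problem. Chodosh and Gianocca [CG] have since proved that the optimal isolated droplet is a ball, so that
$$\mu_*=9(\pi/15)^{1/3},\qquad m_*=5/2 .$$
To my knowledge, (1) with these values is the best previous result.

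For minimizers, the energy is known to be uniformly distributed [ACO]. Droplet structure has been established when $\rho$ is coupled to $L$, namely for $\rho\sim L^{-3}$ [CP] and $\rho\sim L^{-2}$ [KMN]. For Jellium, the BCC lattice is optimal among lattices [MN], but crystallization is open.

### 1.2 Point charges

A *configuration* $Y$ on $T_\ell$ consists of distinct points $y_j$ and charges $q_j\in[\frac12,2]$ with $\sum q_j=\ell^3$. Its potential and its *site potentials* are
$$\phi=\sum_jq_jG_\ell(\cdot-y_j),\qquad V_j=\lim_{z\to y_j}\Big(\phi(z)-\frac{q_j}{|z-y_j|}\Big).$$
Write $\langle a\rangle=\ell^{-3}\sum_ja_j$ and $M_\ell=\lim_{x\to0}(G_\ell(x)-|x|^{-1})$. The Coulomb energy per unit volume is
$$W(Y)=\tfrac12\langle qV\rangle=\ell^{-3}\Big(\sum_{j<k}q_jq_kG_\ell(y_j-y_k)+\tfrac12M_\ell\sum_jq_j^2\Big).$$
For $\tau>0$ define
$$h(q)=\tfrac23q^{2/3}+\tfrac13q^{5/3}-q,\qquad \mathcal F_\tau(Y)=W(Y)+\tau^{-1}\langle h(q)\rangle,\qquad F(\tau)=\inf_{\ell,Y}\mathcal F_\tau(Y).$$
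We have $h(1)=h'(1)=0$, $h''(1)=2/9$, and $h''>0$ on $[\frac12,2]$. Repeating $Y$ periodically on $T_{k\ell}$ changes neither $W$ nor $\mathcal F_\tau$. So the infimum may be restricted to arbitrarily large $\ell$.

A *stationary state* is a random $\phi\in L^1_{\rm loc}(\mathbb R^3)$ with translation invariant law such that, for some deterministic $0<d\le\frac12$ and $K$, almost surely
$$-\Delta\phi=4\pi\Big(\sum_{x\in X}q_x\delta_x-1\Big),\qquad |\phi(z)|\le K\ \text{ if }\operatorname{dist}(z,X)>d/4,\tag{2}$$
where $X$ is $d$-separated and $q_x\in[\frac12,2]$. Define $V_x$ as above, and set
$$\langle a\rangle=\mathbb E\sum_{x\in X\cap[0,1)^3}a_x,\qquad W=\tfrac12\Big(\langle qV\rangle-\mathbb E\int_{[0,1]^3}\phi\Big).$$
Stationarity forces $\langle q\rangle=1$. A configuration translated uniformly at random is a stationary state, and the two notations then agree.

A *ground state* is a stationary state with $q\equiv1$ and $W=e_J$. It is *centred* if the average of $\phi$ over $B_R$ tends to $0$ in mean square as $R\to\infty$. This only fixes the additive constant in $\phi$, and it gives $\langle V\rangle=2e_J$. Define
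$$\sigma^2=\sup\big\{\langle(V-2e_J)^2\rangle:\ \text{centred ground states}\big\}.$$
Thus $\sigma^2$ is the largest variance of the site potential in a ground state of ordinary Jellium.

### 1.3 New results

**Theorem 1.** *Centred ground states exist, and $\sigma\le\frac34(4\pi/3)^{1/3}$. As $\rho\to0$,*
$$\boxed{\,e(\rho)=\mu_*\rho+m_*^{2/3}e_J\,\rho^{4/3}-\frac{m_*^{4/3}}{\mu_*}\Big(e_J^2+\frac94\sigma^2\Big)\rho^{5/3}+o(\rho^{5/3}).\,}$$
*The coefficient of $\rho^{5/3}$ lies in $[-3.43,-1.32]$.*

This solves the problem of [FLS] with the sharp exponent. In particular, their $O(\rho^2)$ upper bound has no matching lower bound.

I do not determine the numerical value of $\sigma$; that of $e_J$ is also unknown. If every ground state is almost surely a translated Bravais lattice, as the strong form of Wigner's conjecture predicts, then $\sigma=0$ (see §5).

**Theorem 2.** *Put*
$$\mu_\rho=\mu_*(1+\rho/2)^{1/3},\qquad \tau=\frac{m_*^{2/3}\rho^{1/3}}{\mu_*(1+\rho/2)}.\tag{3}$$
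*There are $\rho_0,C>0$ such that, for $0<\rho\le\rho_0$,*
$$0\le\mu_\rho\,\rho\,\big(1+\tau F(\tau)\big)-e(\rho)\le C\rho^3 .$$

**Theorem 3.** *There are $\rho_0,c,C>0$ with the following property. For $0<\rho\le\rho_0$ and all $L\ge L_0(\rho)$, every minimizer $\Omega$ for $e_L(\rho)$ is, up to a null set, a disjoint union of strictly convex $C^2$ domains $\omega_1,\dots,\omega_N$. Moreover:*

1. *Their mutual distances are at least $c\rho^{-1/3}$, and every ball of radius $C\rho^{-1/3}$ meets $\Omega$.*
2. *For every $j$ we have $\big||\omega_j|-\frac52\big|\le C\rho^{1/3}$ and $|\omega_j\triangle B_j|\le C\rho$. Here $B_j$ is the ball with the volume and barycentre of $\omega_j$.*
3. *The mean droplet volume is*
$$\frac{|\Omega|}N=m_*-\frac{3m_*^{5/3}e_J}{\mu_*}\rho^{1/3}+O(\rho^{2/3}).$$

### 1.4 Quoted results

Let $D$ be the analogue of $D_L$ in $\mathbb R^3$, with kernel $|x|^{-1}$, and let $I[\omega]=\operatorname{Per}(\omega)+D(1_\omega)$. A ball of volume $m$ has energy
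$$f(m)=(36\pi)^{1/3}\big(m^{2/3}+\tfrac15m^{5/3}\big),\qquad\text{so that}\quad f(m_*q)=\mu_*m_*\,(q+h(q)).$$
Besides standard facts about perimeter [M], elliptic equations and the mean ergodic theorem, we use the following.

**(Q1)** The minimum of $W$ over configurations of unit charges on $T_\ell$, with $\ell^3\in\mathbb N$, tends to $e_J$ as $\ell\to\infty$ ([LLS, §V], [L, Theorem 40]). By repetition, $W\ge e_J$ for all such configurations. Also $-1.4508\le e_J\le-1.4442$ ([LN], [FLS, §1.4]).

**(Q2)** If $0<|\omega|<\infty$, then $I[\omega]\ge\mu_*|\omega|$, with equality only for balls of volume $m_*$ [CG, Theorem 1.1 and its corollary].

**(Q3)** If $|\omega|=m\in[2,3]$, then $I[\omega]-f(m)\ge c\min_B|\omega\triangle B|^2$, where $B$ ranges over balls of volume $m$ [GZ, Theorem 1.1]. This follows by scaling from [CG] and the quantitative isoperimetric inequality.

**(Q4)** Fix $C$ and $r_0$. Let uniformly bounded sets $\omega_n$ satisfy $\operatorname{Per}(\omega_n)\le\operatorname{Per}(A)+C|A\triangle\omega_n|$ whenever $A\triangle\omega_n$ is compactly contained in a ball of radius $r_0$. If $\omega_n$ converges in $L^1$ to a ball, then $\partial\omega_n$ is eventually a normal graph over its boundary, with $C^{1,1/4}$ norm tending to $0$. This is classical; see [AFM, Theorem 4.2].

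Several ideas are borrowed. Moving a charge to the minimum of the potential is Lieb's separation argument (see [L, Lemma 25]). Bounding diameters through the potential follows the strategy of [KMN]. Screening, stationary fields and the stress tensor are familiar from [ACO] and from the work of Serfaty and collaborators [S].

In §§2–3, $c$ and $C$ denote universal positive constants unless stated otherwise.

## 2. Preliminaries on point charges

By scaling,
$$\big|G_L(x)-|x|^{-1}\big|\le C/L,\qquad|\nabla^4G_L(x)|\le C|x|^{-5}.\tag{4}$$
If $-\Delta u=4\pi(n-\rho)$ on $T_L$ and $r<L/2$, the mean value formula reads
$$\operatorname{avg}_{\partial B_r(x)}u+\int\Big(\frac1{|x-z|}-\frac1r\Big)_+dn(z)=u(x)+\frac{2\pi}3\rho r^2.\tag{5}$$

**Lemma 4.** *For $\ell\ge10$ and $\tau>0$, $\mathcal F_\tau$ has a minimizer on $T_\ell$. Every minimizer satisfies (2) with universal $d$ and $K$. Moreover, with $\phi_j=\phi-q_j|\cdot-y_j|^{-1}$,*
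$$|V_j|\le C,\qquad\nabla\phi_j(y_j)=0,\qquad|q_j-q_k|\le C\tau,$$
$$\max V_j-\min V_j\le\tfrac32(4\pi/3)^{1/3}\max q_j^{2/3}+C/\ell.\tag{6}$$
*In particular, $-C\le F(\tau)\le e_J$.*

*Proof.* The number of points is at most $2\ell^3$, so a minimizer exists by lower semicontinuity. Put $u=\phi-\min\phi\ge0$ and $U_j=V_j-\min\phi$.

The point $y_j$ minimizes $\phi-q_jG_\ell(\cdot-y_j)$. Since $G_\ell$ is even, this gives $\nabla\phi_j(y_j)=0$. Comparison with a minimum point of $\phi$ gives $U_j\le C/\ell$, by (4).

Let $x\to y_j$ in (5), with background $1$, after cancelling the singular terms. We obtain
$$\sum_{k\ne j}q_k\Big(\frac1{|y_j-y_k|}-\frac1r\Big)_+\le U_j+\frac{q_j}r+\frac{2\pi}3r^2.$$
The choice $r=1$ gives a universal separation $d$. The choice $r^3=3q_j/4\pi$ gives $U_j\ge-\frac32(4\pi/3)^{1/3}q_j^{2/3}$, and hence (6).

The function $u-q_j|\cdot-y_j|^{-1}-\frac{2\pi}3|\cdot-y_j|^2$ is harmonic in $B_d(y_j)$ and equals $U_j$ at the centre. It is at least $-C$ on $B_{3d/4}(y_j)$ by the minimum principle. By Harnack's inequality it is bounded on $B_{d/2}(y_j)$. Since $u$ is subharmonic away from the points, $u\le C$ outside the balls $B_{d/4}(y_j)$. Hence $0\le-\min\phi=\operatorname{avg}u\le C$. This proves (2) and $|V_j|\le C$.

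If $q_j>q_k$, a little charge may be moved from $y_j$ to $y_k$. Minimality gives $h'(q_j)-h'(q_k)\le\tau(V_k-V_j)$, so $q_j-q_k\le C\tau$.

The bounds on $F$ follow from $|V_j|\le C$ and (Q1). ∎

**Lemma 5.** *Suppose that $\mathcal F_\tau(Y)\le F(\tau)+\tau^3$ and $|q_j-q_k|\le C_0\tau$ for all $j,k$. For small $\tau$, with constants depending only on $C_0$,*
$$q_j=1+O(\tau),\qquad\tau^{-1}\langle qh'(q)\rangle=-\tfrac23W(Y)+O(\tau).\tag{7}$$

*Proof.* We have $\mathcal F_\tau(Y)\le C$ and $\mathcal F_{2\tau}(Y)\ge-C$. Hence $\langle h\rangle\le C\tau$ and $|W|\le C$, and so $q_j=1+O(\sqrt\tau)$.

Multiply the charges by $\gamma\in[0.9,1.1]$ and all lengths by $\gamma^{1/3}$. The result is a configuration with energy
$$\Psi(\gamma)=\gamma^{2/3}W+(\gamma\tau)^{-1}\langle h(\gamma q)\rangle\ge\Psi(1)-\tau^3.$$
Since $|\Psi''|\le C/\tau$, the choices $\gamma=1\pm\tau^2$ give
$$\Psi'(1)=\tfrac23W+\tau^{-1}\langle qh'-h\rangle=O(\tau).$$
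Thus $\langle qh'\rangle=O(\tau)$. The numbers $h'(q_j)$ differ from each other by $O(\tau)$, and $\langle q\rangle=1$, so each of them is $O(\tau)$. Therefore $q_j=1+O(\tau)$ and $\langle h\rangle=O(\tau^2)$, which gives (7). ∎

**Unions of balls.** Put $m_\rho=m_*/(1+\rho/2)$. Suppose that $\Omega\subset T_L$ has volume $\rho L^3$ and is a disjoint union of balls. Write their volumes as $m_j=m_\rho q_j$, with $q_j\in[\frac12,2]$, their centres as $x_j=(m_\rho/\rho)^{1/3}y_j$, and their radii as $R_j$. Then $Y=(y_j,q_j)$ is a configuration with $\ell^3=\rho L^3/m_\rho$, and in the notation (3),
$$L^{-3}\mathcal E_L(\Omega)=\mu_\rho\,\rho\,\big(1+\tau\mathcal F_\tau(Y)\big).\tag{8}$$

To see this, note that $G_L$ away from $0$, and $G_L-|x|^{-1}$ near $0$, have Laplacian $4\pi L^{-3}$. Averaging either function over the $j$th and $k$th balls therefore adds $\frac{2\pi}{5L^3}(R_j^2+R_k^2)$ to its value at $x_j-x_k$. Hence
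$$\mathcal E_L(\Omega)=\sum_j\Big(f(m_j)+\frac{2\pi}5\rho\, m_jR_j^2\Big)+\sum_{j<k}m_jm_kG_L(x_j-x_k)+\frac{M_L}2\sum_jm_j^2 .$$
The bracket equals $\mu_\rho m_\rho(q_j+h(q_j))$, and the remaining terms sum to $L^3m_\rho^{2/3}\rho^{4/3}W(Y)$. This proves (8).

Apply (8) to minimizers from Lemma 4, along a sequence $\ell\to\infty$ on which the energy tends to $F(\tau)$. For small $\rho$ the balls are disjoint, by the uniform separation. Since $F\le e_J<0$, we get for small $\rho$
$$e(\rho)\le\mu_\rho\,\rho\,\big(1+\tau F(\tau)\big)<\mu_*\rho.\tag{9}$$

## 3. The structure of minimizers

Let $\rho$ be small and put $\varepsilon=\rho^{1/3}$. By (9) we can choose $L_0(\rho)\ge\rho^{-2}$ such that
$$e_L(\rho)\le\min\{\mu_*\rho,\ e(\rho)+\rho^3\}\qquad\text{for }L\ge L_0(\rho).$$
Let $\Omega$ be a minimizer for such an $L$. In this section $o(1)$ refers to $\rho\to0$, uniformly in $L$, $\Omega$ and all indices.

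Put $u=G_L*1_\Omega-\min(G_L*1_\Omega)\ge0$, and fix $x_0$ with $u(x_0)=0$. If $|\Omega'|=|\Omega|$ and $\nu=1_{\Omega'}-1_\Omega$, then
$$0\le\mathcal E_L(\Omega')-\mathcal E_L(\Omega)=\operatorname{Per}(\Omega')-\operatorname{Per}(\Omega)+\int u\nu+D_L(\nu).\tag{10}$$
Here $D_L(\nu)\le C\|\nu\|_1^{5/3}$, because $|\nu|\le1$ and $|G_L|\le C|x|^{-1}$.

For $r<L/4$, formula (5) gives
$$|\Omega\cap B_r(x)|\le C\big(r\,u(x)+\rho r^3\big),\qquad\operatorname{avg}_{B_r(x)}u\le u(x)+C\rho r^2.\tag{11}$$
It also gives $u(y)\le C+\operatorname{avg}_{B_1(y)}u$. Comparing with the average over $B_3(x)$, we find
$$1+u(y)\le C(1+u(x))\qquad\text{if }|x-y|\le2.\tag{12}$$

### Step 1. The potential is bounded where there is mass

We claim that
$$u(x)\,|\Omega\cap B_1(x)|\le C\qquad\text{for all }x.\tag{13}$$
For $|x-x_0|\le5$ this follows from (12). Otherwise, note that $|\Omega\cap B_2(x_0)|\le C\rho$ by (11). So there is $r\le2$ such that $\Omega'=(\Omega\setminus B_1(x))\cup B_r(x_0)$ has volume $|\Omega|$. Its perimeter is at most $\operatorname{Per}(\Omega)+C$. Now (10) and (11) give $\int_{\Omega\cap B_1(x)}u\le C$, and (12) gives (13).

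### Step 2. Removing the volume constraint

We claim that there is a universal $r_0\in(0,\frac12)$ such that
$$\operatorname{Per}(\Omega)\le\operatorname{Per}(A)+\int_{A\setminus\Omega}u+C|A\triangle\Omega|\qquad\text{whenever }A\triangle\Omega\Subset B_{r_0}(y).\tag{14}$$

Tile $T_L$ by equal cubes $Q$ of side in $[\frac12,1]$. If $|\Omega\cap Q|\le c_0\le\frac1{16}$ for every $Q$, the relative isoperimetric inequality gives $\operatorname{Per}(\Omega)\ge c\,c_0^{-1/3}|\Omega|$. But $\operatorname{Per}(\Omega)\le\mu_*|\Omega|$. Hence there are a universal $c_0>0$ and a point $x_*$ with $|\Omega\cap B_1(x_*)|\ge c_0$. By (13), $u(x_*)\le C$.

Fix a smooth radial $\zeta$ with $1_{B_1}\le\zeta\le1_{B_2}$. Let $\xi$ be the smooth field, radial about $x_*$, with
$$\operatorname{div}\xi=\zeta(\cdot-x_*)-R^{-3}\zeta\big((\cdot-x_*)/R\big).$$
It vanishes outside $B_{2R}(x_*)$. By (11), for a large universal $R$ and small $\rho$,
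$$\int_\Omega\operatorname{div}\xi\ge c_0-C(R^{-2}+\rho)\ge c_0/2.$$
On $B^*=B_{2R+1}(x_*)$ we have $u\le C$, by (12). Replacing $\Omega\cap B^*$ by a concentric ball of equal volume in (10) gives $\operatorname{Per}(\Omega;B^*)\le C$.

To prove (14), we may assume $\operatorname{Per}(A)\le\operatorname{Per}(\Omega)$. The ball $B_{r_0}(y)$ either misses $\operatorname{supp}\xi$ or lies in $B^*$. In both cases $\operatorname{Per}(A;\operatorname{supp}\xi)\le C$. Let $A_t=(\mathrm{id}+t\xi)(A)$. For $r_0$ and $|t|$ universally small, the standard deformation estimates [M, Chapter 17] give
$$\frac d{dt}|A_t|\ge\frac{c_0}4,\qquad|\operatorname{Per}(A_t)-\operatorname{Per}(A)|+|A_t\triangle A|\le C|t|.$$
So $|A_t|=|\Omega|$ for some $|t|\le C|A\triangle\Omega|$. Since $A_t\triangle A\subset B^*$ and $u\ge0$, inserting $A_t$ in (10) proves (14).

### Step 3. Density and a global bound on the potential

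Let $S$ be the support of the measure $1_\Omega\,dx$. We may assume $\Omega\subset S$. For $y\in S$ put $v(r)=|\Omega\cap B_r(y)|$. Taking $A=\Omega\setminus B_r(y)$ in (14), we get for almost every $r<r_0$
$$c\,v^{2/3}\le\operatorname{Per}(\Omega\cap B_r(y))\le2v'+Cv.$$
After decreasing $r_0$, the last term can be absorbed on the left. Integration gives
$$|\Omega\cap B_{r_0}(y)|\ge c\qquad\text{for }y\in S.\tag{15}$$
By (13), $u\le C$ on $S$. Since $u$ is subharmonic off $S$, it follows that $u\le C$ everywhere.

### Step 4. Bounded clusters

Let $\omega_1,\dots,\omega_N$ be the intersections of $\Omega$ with the connected components of $S+B_1$. By (15), $m_j:=|\omega_j|\ge c$.

Suppose that $x\in\omega_j$ and $\omega_j\not\subset B_{10n}(x)$. By connectedness and (15), each shell $\{z:\,||z-x|-10k|<2\}$ with $1\le k\le n$ contains mass at least $c$. Formula (5) with $r=30n$ then gives $c\log n\le C+C\rho n^2$. This is false for a large universal $n$ and small $\rho$.

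Hence $\omega_j\subset B_{R_0}(x_j)$, where $x_j$ is the barycentre of $\omega_j$ and $R_0\ge1$ is universal. In particular $c\rho L^3\le N\le C\rho L^3$.

### Step 5. Separation

On $B_{L/4}(x_j)$ define $u_j(x)=u(x)-\int_{\omega_j}|x-z|^{-1}dz$. Formula (5) with $r=1/\varepsilon$ gives
$$u_j(x)\ge\int_{\Omega\setminus\omega_j}\Big(\frac1{|x-z|}-\varepsilon\Big)_+dz-C\varepsilon.\tag{16}$$

By (11) and (15), $S$ misses $B_{R_0+1}(x_0)$. Move $\omega_j$ to $\omega'=\omega_j-x_j+x_0$. The perimeter is unchanged, $\int_{\omega'}u\le C\rho$ by (11), and $D_L(\nu)\le2D(1_{\omega_j})+C/L$ by (4). Thus (10) gives
$$\int_{\omega_j}u_j\le C\rho.\tag{17}$$
Integrating (16) over $\omega_j$ now yields $(|x_j-x_k|+2R_0)^{-1}\le C\varepsilon$ for $k\ne j$. So, for a universal $c_1>0$,
$$|x_j-x_k|\ge4c_1/\varepsilon.\tag{18}$$

The function $u_j-\frac{2\pi}3\rho|\cdot-x_j|^2$ is harmonic in $B_{3c_1/\varepsilon}(x_j)$. It is at least $-C\varepsilon$ there by (16), and at most $C\rho$ at some point of $\omega_j$ by (17). Harnack's inequality and interior estimates give
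$$|u_j|\le C\varepsilon,\qquad|\nabla^2u_j|\le C\rho\qquad\text{on }\overline{B_{c_1/\varepsilon}(x_j)}.\tag{19}$$

By the maximum principle, $u\le C\varepsilon$ outside these balls. The integral of $u$ over each ball is at most $C\varepsilon^{-2}$. Therefore
$$-\min(G_L*1_\Omega)=\operatorname{avg}_{T_L}u\le C\varepsilon.\tag{20}$$

Finally, suppose that $B_{2r}(x)$ misses $\Omega$, with $2c_1/\varepsilon\le r<L/4$. Then $u\le C\varepsilon$ on $\partial B_r(x)$, and (5) gives $\rho r^2\le C\varepsilon$. So every ball of radius $C/\varepsilon$ meets $\Omega$.

### Step 6. Every cluster is close to the optimal ball

For $j$ in an index set $\mathcal J$, replace $\omega_j$ by a set $\omega_j'\subset B_{R_0}(x_j)$, keeping the total volume fixed. Put $\nu_j=1_{\omega_j'}-1_{\omega_j}$. By (10), (4) and $L\ge\rho^{-2}$,
$$0\le\mathcal E_L(\Omega')-\mathcal E_L(\Omega)=\sum_{j\in\mathcal J}\Big(I[\omega_j']-I[\omega_j]+\int u_j\nu_j+O(\rho^2)\Big)+\frac12\sum_{j\ne k\in\mathcal J}\int\nu_j\,(G_L*\nu_k).\tag{21}$$
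By (18), each term of the last sum is $O(\varepsilon\|\nu_j\|_1\|\nu_k\|_1)$.

Let $\delta_j=I[\omega_j]-\mu_*m_j\ge0$. We have
$$\mathcal E_L(\Omega)=\sum_j\Big(I[\omega_j]+\frac12\int_{\omega_j}u_j\Big)+\frac{|\Omega|}2\min(G_L*1_\Omega)\le\mu_*|\Omega|.$$
So (19) and (20) give $\sum\delta_j\le C\varepsilon N$. At least half of the clusters therefore satisfy $\delta_j\le2C\varepsilon$. Call these clusters *good*.

We use the following consequence of $BV$ compactness and (Q2). Consider a sequence of subsets of $B_{R_0}$ with barycentre $0$, volume at least $c$, and $I[\omega]-\mu_*|\omega|\to0$. Any such sequence converges in $L^1$ to the centred ball of volume $m_*$. In particular, good clusters have $m_j=m_*+o(1)$.

Fix a large integer $n$ and any index $i$. For small $\rho$ there are $n$ good clusters other than $\omega_i$. Delete $\omega_i$, and replace these $n$ clusters by balls of volumes $m_j+m_i/n$. Since $f(m)-\mu_*m\le C(m-m_*)^2$ on $[2,3]$, (21) and (19) give
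$$\delta_i\le Cn\big(n^{-1}+o(1)\big)^2+Cn^2\varepsilon.$$
Let $\rho\to0$ and then $n\to\infty$. This shows $\max_i\delta_i=o(1)$. Hence *all* the sets $\omega_j-x_j$ are $o(1)$-close in $L^1$ to the ball of volume $m_*$.

By (14) and $u\le C$, (Q4) applies. So $\partial\omega_j$ is a graph over a sphere with $C^{1,1/4}$ norm $o(1)$. Its mean curvature $H$ is bounded, by (14), and $H+u$ is constant, by the Euler–Lagrange equation. Also $|\nabla u|\le C$, since $u$ and $\Delta u$ are bounded. Schauder estimates now bound the graph in $C^{2,1/4}$, and by interpolation its $C^2$ norm is $o(1)$. Thus each $\omega_j$ is a strictly convex $C^2$ domain.

### Step 7. Replacing the droplets by balls

Let $B_j$ be as in Theorem 3, and put $\alpha_j=|\omega_j\triangle B_j|$. An optimal ball $B$ in (Q3) meets $\omega_j$. Comparing barycentres shows that its centre is within $C|\omega_j\triangle B|$ of $x_j$. Hence $\alpha_j\le C|\omega_j\triangle B|$.

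The function $\nu_j=1_{B_j}-1_{\omega_j}$ has zero integral and zero first moment. So $|\int u_j\nu_j|\le C\rho\alpha_j$ by (19). Using (Q3) and (21) with $\mathcal J=\{j\}$, we find
$$c\alpha_j^2\le I[\omega_j]-f(m_j)\le C\rho\alpha_j+C\rho^2,\qquad\text{hence}\quad\alpha_j\le C\rho.\tag{22}$$

Next, replace $\omega_j$ and $\omega_k$ by balls of volume $(m_j+m_k)/2$ centred at $x_j$ and $x_k$. Since $f''\ge c$ on $[2,3]$, (21) and (22) give
$$c(m_j-m_k)^2\le C\varepsilon(|m_j-m_k|+\rho)+C\rho^2,\qquad\text{hence}\quad|m_j-m_k|\le C\varepsilon.\tag{23}$$

Finally, replace every $\omega_j$ by $B_j$. Taylor expansion in both variables and (4) give, for $j\neq k$,
$$\Big|\int\nu_j\,(G_L*\nu_k)\Big|\le C\alpha_j\alpha_k|x_j-x_k|^{-5}.$$
By (18) and (22), the sum over $k$ is at most $C\rho^2$. So (21) yields
$$\mathcal E_L\Big(\bigcup_jB_j\Big)\le\mathcal E_L(\Omega)+CN\rho^2\le\big(e(\rho)+C\rho^3\big)L^3.$$
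Let $Y_\Omega$ be the configuration associated with $\bigcup B_j$. By (8),
$$\mu_\rho\,\rho\,\big(1+\tau\mathcal F_\tau(Y_\Omega)\big)\le e(\rho)+C\rho^3.\tag{24}$$
Since $F(\tau)\le\mathcal F_\tau(Y_\Omega)$, inequalities (9) and (24) prove **Theorem 2**. ∎

## 4. Expansion of the point charge energy

**Proposition 6.** *Centred ground states exist, $\sigma\le\frac34(4\pi/3)^{1/3}$, and*
$$F(\tau)=e_J-\big(e_J^2+\tfrac94\sigma^2\big)\tau+o(\tau)\qquad\text{as }\tau\to0.$$

In this section, constants may depend on the parameters $d$ and $K$ of the state under consideration.

### 4.1 Smearing and screening

Consider a stationary state. The function $\phi-q_x|\cdot-x|^{-1}$ has Laplacian $4\pi$ in $B_d(x)$. By (2) and the maximum principle, it is bounded with all derivatives on $B_{d/2}(x)$.

Fix a smooth radial $\chi\ge0$ of integral $1$, supported in $B_{d/8}$. Write
$$\chi_x=\chi(\cdot-x),\qquad c_\chi=\frac{2\pi}3\int|z|^2\chi,\qquad\psi=\chi*\phi,\qquad E=-\nabla\psi.$$
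Then $\psi$ is bounded with all derivatives, and
$$\operatorname{div}E=4\pi\Big(\sum_xq_x\chi_x-1\Big).\tag{25}$$
The mean value property gives, for $x\in X$,
$$(\chi*\psi)(x)=V_x+2D(\chi)q_x+2c_\chi.\tag{26}$$
Derivatives of bounded smooth stationary fields have mean zero. Hence $\frac1{4\pi}\mathbb E|E|^2=\langle q\,\chi*\psi\rangle-\mathbb E\psi$, where fields under $\mathbb E$ are evaluated at the origin. Therefore
$$W=\frac1{8\pi}\mathbb E|E|^2-D(\chi)\langle q^2\rangle-c_\chi.\tag{27}$$
This computation only requires that $\chi$ be supported in some $B_r$ and that the points be $3r$-separated.

The next lemma allows fields that are not gradients.

**Lemma 7.** *Let $\chi$ be supported in $B_r$, with $r\le\frac18$. Let $(X,q,E)$ be jointly stationary, with $X$ $3r$-separated and $q_x\in[\frac12,2]$. Suppose that $E$ is smooth, is bounded by a deterministic constant, and satisfies (25). Let $\mathcal W$ denote the right side of (27). Then*
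$$F(\tau)\le\mathcal W+\tau^{-1}\langle h(q)\rangle.$$
*If $q\equiv1$, then $e_J\le\mathcal W$.*

*Proof.* We turn each realization into a periodic configuration. Constants may depend on $\chi$, $\tau$ and the bound on $E$.

Let $b\ge2$ be an integer and let $\ell\in b\mathbb N$ be large. Put $\Lambda=[0,\ell]^3$ and $\Lambda'=[b,\ell-b]^3$, and tile $\Lambda\setminus\Lambda'$ by cubes $Q$ of side $b$. Take a smooth cutoff $0\le\theta\le1$, compactly supported inside $\Lambda$, equal to $1$ at distance at least $1$ from $\partial\Lambda$, and with $|\nabla\theta|\le C$. On $\Lambda$ define
$$g=1+\frac1{4\pi}\operatorname{div}(\theta E)-\sum_{x\in X\cap\Lambda'}q_x\chi_x.$$
This function is bounded independently of $b$ and $\ell$. It is supported within distance $r$ of the cubes $Q$.

Write $g=\sum g_Q$ by assigning each point to a nearest cube. The divergence theorem gives $\int g_Q=b^3+O(b^2)$. Fix $b$ so large that $2\le\int g_Q\le2b^3-6$.

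Choose a rooted spanning tree of the face adjacency graph of the cubes. Put $s_Q=0$ at the root. For any other cube, let $s_Q\in[0,1)$ be the fractional part of the sum of $\int g_{Q'}$ over $Q$ and its descendants. Then
$$n_Q=\int g_Q-s_Q+\sum_{Q'\text{ child of }Q}s_{Q'}\in[1,2b^3]$$
is an integer, except possibly at the root. If $q\equiv1$, it is an integer there too, because $\int g$ is an integer.

Keep the charges in $\Lambda'$. In each $Q$, put $\lfloor n_Q\rfloor$ unit charges at points of $\frac12\mathbb Z^3$ interior to $Q$. In the root, raise one charge to a value in $[1,2)$ so that the total is $n_Q$. This gives a $3r$-separated configuration $Y$ on $T_\ell$, with unit charges if $q\equiv1$.

Let $\nu'$ be the density of the added charges, smeared with $\chi$. Then $\nu'-g=\sum f_Q$, where
$$f_Q=\nu'1_Q-g_Q+b^{-3}\Big(s_Q1_Q-\sum_{Q'\text{ child of }Q}s_{Q'}1_{Q'}\Big).$$
Each $f_Q$ is bounded, has integral zero, and is supported in the cube of side $3b$ concentric with $Q$. Solving the Neumann problem in that cube gives a field $E_Q$ supported there, with $\operatorname{div}E_Q=4\pi f_Q$ and $\|E_Q\|_2\le C$.

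On $T_\ell$, the field $\theta E+\sum E_Q$ satisfies (25) for $Y$. Its squared $L^2$ norm is at most $\int_\Lambda|E|^2+C\ell^2$. Among periodic fields with a given divergence, the gradient field has the least norm. So (27), applied to $Y$, gives
$$\ell^3\mathcal F_\tau(Y)\le\int_\Lambda\Big(\frac{|E|^2}{8\pi}-c_\chi\Big)+\sum_{x\in X\cap\Lambda}\Big(\frac{h(q_x)}\tau-D(\chi)q_x^2\Big)+C\ell^2.$$
The left side is at least $\ell^3F(\tau)$, and at least $\ell^3e_J$ if $q\equiv1$. Take expectations, divide by $\ell^3$, and let $\ell\to\infty$. ∎

### 4.2 Ground states have isotropic stress

Let $\mathcal I$ be the $\sigma$-algebra of translation invariant events, and put $\eta_R=R^{-3}\chi(\cdot/R)$. For a bounded stationary field $Z$, the mean ergodic theorem gives $\eta_R*Z(0)\to\mathbb E[Z\mid\mathcal I]$ in $L^2$. The same holds for averages over balls. In particular, a ground state is centred exactly when $\mathbb E[\psi\mid\mathcal I]=0$.

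Define the stress tensor
$$\mathsf T_{ik}(z)=\frac{E_iE_k}{4\pi}-\frac{|E|^2}{8\pi}\delta_{ik}+E_iP_k,\qquad P(z)=\sum_xq_x\chi(z-x)\,(z-x).$$

**Lemma 8.** *A ground state conditioned on an invariant event of positive probability is again a ground state. Moreover, every ground state satisfies $\mathbb E[\mathsf T\mid\mathcal I]=p\,\mathrm{Id}$, where the number $p$ depends only on $\chi$.*

*Proof.* Conditioning on an invariant event, or on its complement, gives a stationary state with unit charges. By Lemma 7 both energies are at least $e_J$. Their weighted average is $e_J$, so both equal $e_J$. It therefore suffices to prove that $\mathbb E\mathsf T=p\,\mathrm{Id}$ for every ground state.

Let $\Sigma$ be a traceless matrix. Put $X_t=e^{t\Sigma}X$ and
$$E_t(z)=e^{t\Sigma}E(e^{-t\Sigma}z)+\sum_{x\in X}k_t(z-e^{t\Sigma}x),\qquad k_t(z)=4\pi\int_0^t\chi(e^{-s\Sigma}z)\,\Sigma z\,ds.$$
Since $\operatorname{div}k_t=4\pi(\chi-\chi\circ e^{-t\Sigma})$, the field $E_t$ satisfies (25) for $X_t$. Also, uniformly in $z$,
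$$E_t(e^{t\Sigma}z)=E(z)+t\,\Sigma\big(E(z)+4\pi P(z)\big)+O(t^2).$$
For small $t$ of either sign, Lemma 7 gives
$$e_J\le e_J+t\sum_{i,k}\Sigma_{ik}\,\mathbb E\mathsf T_{ik}+O(t^2).$$
So $\mathbb E\mathsf T$ is orthogonal to all traceless matrices, and is a multiple of the identity.

Its trace is $-\frac1{8\pi}\mathbb E|E|^2+\mathbb E[E\cdot P]$. The first term is fixed by (27). By Gauss's law, the second equals
$$4\pi\int_0^{d/8}s\,\chi(s)\Big(\int_{B_s}(\chi-1)\Big)ds,$$
which depends only on $\chi$. ∎

### 4.3 Upper bound on $F$

Take a centred ground state and put $a_x=V_x-2e_J$. We would like to perturb the charges in the direction $a$. To keep the field bounded, we first approximate $a$ by a local exchange of charge:
$$s_x=\sum_{y\in X}(a_x-a_y)\,\eta_R(x-y).$$
We claim that
$$\langle(s-a)^2\rangle\to0\qquad\text{as }R\to\infty.\tag{28}$$

First, uniformly in $z$,
$$\sum_y\eta_R(z-y)=1-\frac1{4\pi}(\Delta\eta_R*\phi)(z)=1+O(R^{-2}).$$
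Second, by Lemma 8, conditioning on an invariant event gives a centred ground state, for which $\langle a\rangle=0$. Thus
$$\mathbb E\Big[\sum_ya_y\chi_y\,\Big|\,\mathcal I\Big]=0.\tag{29}$$
The function $A_R(z)=\sum_ya_y\eta_R(z-y)$ is $C/R$-Lipschitz. By (29) and the ergodic theorem, $\chi*A_R(0)\to0$ in $L^2$. Hence $\langle A_R^2\rangle\to0$, and (28) follows.

Now fix $R$. We have
$$\sum_xs_x\chi_x=\sum_{x,y}a_x\eta_R(x-y)(\chi_x-\chi_y)=\operatorname{div}\mathbf J,$$
where
$$\mathbf J(z)=-\sum_{x,y}a_x\eta_R(x-y)\,(x-y)\int_0^1\chi\big(z-y-t(x-y)\big)\,dt.$$
The field $\mathbf J$ is smooth, bounded and stationary. In particular $\langle s\rangle=0$.

The charges $q=1+ts$ and the field $E+4\pi t\mathbf J$ satisfy (25). By (26),
$$\mathbb E[E\cdot\mathbf J]=\mathbb E[\psi\operatorname{div}\mathbf J]=\langle sa\rangle.$$
So their energy is $\mathcal W=e_J+t\langle sa\rangle+O(t^2)$, with a constant depending on $R$.

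Next multiply the charges by $\gamma$, and multiply the field and all lengths (including the scale of $\chi$) by $\gamma^{1/3}$. This preserves (25) and multiplies $\mathcal W$ by $\gamma^{2/3}$. For $t$ near $0$ and $\gamma$ near $1$, Lemma 7 gives
$$F(\tau)\le\gamma^{2/3}\big(e_J+t\langle sa\rangle+O(t^2)\big)+(\gamma\tau)^{-1}\big\langle h(\gamma(1+ts))\big\rangle.$$
Choose $\gamma=1-3e_J\tau$ and $t=-\frac92\tau$. Since $h(1+w)=w^2/9+O(|w|^3)$, we obtain
$$F(\tau)\le e_J-\tau\Big(e_J^2+\tfrac94\langle a^2\rangle-\tfrac94\langle(s-a)^2\rangle\Big)+O(\tau^2).$$
Let $\tau\to0$ and then $R\to\infty$. For every centred ground state, this gives
$$\liminf_{\tau\to0}\frac{e_J-F(\tau)}\tau\ge e_J^2+\tfrac94\langle(V-2e_J)^2\rangle.\tag{30}$$

### 4.4 Lower bound on $F$

For each small $\tau$, choose $\ell\ge1/\tau$ and a minimizer $Y_\tau$ on $T_\ell$ with $\mathcal F_\tau(Y_\tau)\le F(\tau)+\tau^3$. By Lemmas 4 and 5, $q_j=1+O(\tau)$. The constraints $q_j\in[\frac12,2]$ are therefore inactive, and
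$$\tau^{-1}h'(q_j)+V_j=\lambda$$
for a Lagrange multiplier $\lambda$. Multiplying by $q_j$, summing, and using (7), we get $\lambda=\frac43W+O(\tau)$. Since $h(q_j)=\frac94h'(q_j)^2+O(\tau^3)$,
$$\tau^{-2}\langle h(q)\rangle=\tfrac94\big\langle(V-\tfrac43W)^2\big\rangle+O(\tau).\tag{31}$$

**Limit states.** View $Y_\tau$ as a stationary state, with the universal $d$ and $K$ of Lemma 4. By the estimates at the start of §4.1, the functions satisfying (2) with these constants form a compact subset of $L^1_{\rm loc}$. Along a convergent sequence, the points, charges and site potentials converge locally, and $\psi$ and $\mathsf T$ converge locally uniformly.

So every sequence $\tau\to0$ has a subsequence along which the laws converge weakly to a stationary state with $q\equiv1$. We call this a *limit state*. By stationarity, $\langle a\rangle=\mathbb E\sum_x\chi(x)a_x$, so the averages of continuous functions of $(q,V)$ converge.

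The energy of a limit state is $\lim W(Y_\tau)\le e_J$. By Lemma 7 it is a ground state. Since $F(\tau)=W(Y_\tau)+O(\tau)$, it follows that
$$F(\tau)\to e_J\qquad\text{as }\tau\to0.\tag{32}$$

**Limit states are centred.** This is not automatic, because the potential of $Y_\tau$ could oscillate on scales that diverge as $\tau\to0$. We exclude this using the balance of forces.

On $T_\ell$, put $n=\sum q_j\chi_{y_j}$. From (25) and $E=-\nabla\psi$, with summation over repeated indices,
$$\partial_k\Big(\frac{E_iE_k}{4\pi}-\frac{|E|^2}{8\pi}\delta_{ik}\Big)=nE_i+\partial_i\psi.\tag{33}$$
The self-force on a smeared charge vanishes by symmetry, and $\nabla\phi_j$ is harmonic near $y_j$. Hence Lemma 4 gives
$$\int\chi_{y_j}E=-\nabla\phi_j(y_j)=0.$$
For a smooth periodic field $\xi$, Taylor expansion therefore gives
$$\int nE\cdot\xi=\sum_jq_j\int\chi_{y_j}E\cdot\big(\xi-\xi(y_j)\big)=\int E_iP_k\,\partial_k\xi_i+O\Big(\sum_j\sup_{B_{d/8}(y_j)}|\nabla^2\xi|\Big).$$
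Let $\|\cdot\|$ be the $L^2$ norm for the normalized measure on $T_\ell$. Test (33) against $\xi$, and bound the last error by Sobolev's inequality on the disjoint balls. This gives
$$\operatorname{avg}(\psi\operatorname{div}\xi)=\operatorname{avg}(\mathsf T_{ik}\,\partial_k\xi_i)+O\Big(\sum_{m=2}^4\|\nabla^m\xi\|\Big).$$

The function $\psi$ is bounded and has mean zero. So we may take $\xi=\nabla\Delta^{-1}(\eta_R*\eta_R*\psi)$, with $R\ge1$. By Plancherel's theorem the error is $O(1/R)$. Subtracting $p\,\mathrm{Id}$ from $\mathsf T$ does not change the right side. Moving one convolution onto $\mathsf T$, we obtain
$$\|\eta_R*\psi\|^2\le C\,\|\eta_R*\mathsf T-p\,\mathrm{Id}\|+C/R,$$
with $C$ independent of $\tau$, $\ell$ and $R$.

For fixed $R$, both squared norms are expectations of bounded continuous functions of the state. So every limit state satisfies
$$\mathbb E|\eta_R*\psi|^2\le C\big(\mathbb E|\eta_R*\mathsf T-p\,\mathrm{Id}|^2\big)^{1/2}+C/R.$$
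As $R\to\infty$, the right side tends to $0$ by Lemma 8 and the ergodic theorem. Thus the limit state is centred. In particular, centred ground states exist.

**Conclusion.** Let $\sigma_*^2$ be the supremum of $\langle(V-2e_J)^2\rangle$ over limit states. We have just shown that $\sigma_*\le\sigma$. A standard deviation is at most half the range, so (6) gives $\sigma_*\le\frac34(4\pi/3)^{1/3}$.

Put $\kappa=e_J^2+\frac94\sigma_*^2$. In a limit state, $W=e_J$ and $\langle V\rangle=2e_J$. So (31) yields, for the configurations $Y_\tau$,
$$\limsup_{\tau\to0}\tau^{-2}\langle h(q)\rangle\le\kappa.$$
Fix $0<\vartheta<1$ and use $Y_\tau$ as a competitor for $F(\vartheta\tau)$:
$$F(\vartheta\tau)\le F(\tau)+\tau^3+(\vartheta^{-1}-1)\tau^{-1}\langle h(q)\rangle\le F(\tau)+(\vartheta^{-1}-1)(\kappa+o(1))\tau.$$
Apply this at $\tau,\vartheta\tau,\vartheta^2\tau,\dots$ and sum, using (32). The result is $e_J-F(\tau)\le\vartheta^{-1}(\kappa+o(1))\tau$. Letting $\tau\to0$ and then $\vartheta\to1$, we get
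$$\limsup_{\tau\to0}\frac{e_J-F(\tau)}\tau\le e_J^2+\tfrac94\sigma_*^2.$$
Comparison with (30) shows that $\sigma=\sigma_*$ and that the limit exists. This proves Proposition 6. ∎

## 5. Proofs of Theorems 1 and 3

**Theorem 1.** Insert Proposition 6 into Theorem 2, and use
$$\mu_\rho=\mu_*+O(\rho),\qquad\tau=\mu_*^{-1}m_*^{2/3}\rho^{1/3}+O(\rho^{4/3}).$$
The numerical range follows from (Q1), from $m_*^{4/3}/\mu_*=0.6348\ldots$, and from $0\le\frac94\sigma^2\le3.289$. ∎

**Theorem 3.** Convexity, assertion 1 and the bound on $|\omega_j\triangle B_j|$ were proved in Steps 5–7.

By (9) and (24), $\mathcal F_\tau(Y_\Omega)\le F(\tau)+C\tau^5$. Together with (23), this shows that Lemma 5 applies to $Y_\Omega$. It gives $q_j=1+O(\tau)$, which completes assertion 2.

Moreover, $W(Y_\Omega)=F(\tau)+O(\tau)=e_J+O(\tau)$. So (7) gives $\langle q-1\rangle=-3e_J\tau+O(\tau^2)$. Since
$$\frac{|\Omega|}N=\frac{m_\rho}{1-\langle q-1\rangle},$$
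assertion 3 follows. ∎

**The lattice case.** Suppose that, in a centred ground state, $X$ is almost surely a translate of a Bravais lattice. For a lattice vector $v$, the function $\phi(\cdot+v)-\phi$ is bounded and harmonic, hence constant. The constant is zero because $\psi$ is bounded. So $V_x$ does not depend on $x$, and (29) forces $V_x=2e_J$. This justifies the remark after Theorem 1.

## References

[ACO] G. Alberti, R. Choksi, F. Otto, *Uniform energy distribution for an isoperimetric problem with long-range interactions*, J. Amer. Math. Soc. 22 (2009).

[AFM] E. Acerbi, N. Fusco, M. Morini, *Minimality via second variation for a nonlocal isoperimetric problem*, Comm. Math. Phys. 322 (2013).

[CG] O. Chodosh, M. Gianocca, *No compromise in the liquid drop model*, preprint, arXiv:2608.11517 (2026).

[CP] R. Choksi, M. A. Peletier, *Small volume fraction limit of the diblock copolymer problem: I. Sharp-interface functional*, SIAM J. Math. Anal. 42 (2010).

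[EFK] L. Emmert, R. L. Frank, T. König, *Liquid drop model for nuclear matter in the dilute limit*, SIAM J. Math. Anal. 52 (2020).

[FLS] R. L. Frank, M. Lewin, R. Seiringer, *Liquid drop model for nuclear matter in the low density limit*, Comm. Pure Appl. Math. (2026), doi:10.1002/cpa.70039; arXiv:2507.14012.

[GZ] Z. Gao, C. Zhang, *Optimal quantitative stability near the Coulomb fission threshold*, preprint, arXiv:2611.30309 (2026).

[KMN] H. Knüpfer, C. B. Muratov, M. Novaga, *Low density phases in a uniformly charged liquid*, Comm. Math. Phys. 345 (2016).

[L] M. Lewin, *Coulomb and Riesz gases: the known and the unknown*, J. Math. Phys. 63 (2022), 061101.

[LLS] M. Lewin, E. H. Lieb, R. Seiringer, *Floating Wigner crystal with no boundary charge fluctuations*, Phys. Rev. B 100 (2019), 035127.

[LN] E. H. Lieb, H. Narnhofer, *The thermodynamic limit for jellium*, J. Stat. Phys. 12 (1975).

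[M] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[MN] C. B. Muratov, M. Novaga, *BCC optimality for the three-dimensional Coulomb lattice energy*, preprint, arXiv:2610.29732 (2026).

[S] S. Serfaty, *Lectures on Coulomb and Riesz Gases*, AMS Colloquium Publications.
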